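\documentclass[reqno, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[Cantor sequences with arbitrary digit sets]{On the $k$-abelian complexity of Cantor sequences with arbitrary digit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cantor sequence; $k$-abelian complexity; regular sequences; strong separation condition}
\subjclass[2020]{68R15 and 11B85}

\begin{document}
\begin{abstract}
For every base $b$ and every digit set $D$ with $2\leq \#D<b$, we determine whether the characteristic sequence of the integers with all digits in $D$ has regular $k$-abelian complexity. If the associated Cantor set satisfies the strong separation condition, the complexity is $b$-regular jointly in $k$ and the length. Otherwise, for every $k\geq 2$, it is not even asymptotic to a regular sequence, in any base.
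\end{abstract}
\maketitle

\section{Introduction}

We study the $k$-abelian complexity of the following sequences. Fix a base $b$ and a set $D\subset\{0,\dots,b-1\}$ of $d$ digits, where $2\leq d<b$. Let $w=w_0\cdots w_{b-1}$ be the binary word with $w_a=1$ exactly when $a\in D$. The \emph{Cantor sequence with digit set $D$} is the word $\cc=c_0c_1c_2\cdots$ given by
\begin{equation}\label{eq:def}
c_0=1\quad\text{and}\quad c_{bn+a}=c_nw_a\qquad(0\leq a<b,\ bn+a\geq1).
\end{equation}
Thus $c_n=1$ if and only if all base-$b$ digits of $n$ lie in $D$, the expansion of $0$ being empty. The choice $w=101$ gives the classical Cantor sequence.

We write $|u|$ for the length of a word $u$, and $|u|_z$ for the number of occurrences of $z$ in $u$. We also put $\cc[x,y]=c_x\cdots c_y$ and $\cc[x,y)=c_x\cdots c_{y-1}$.

\begin{definition}[see \cite{KSZ}]
Let $k\geq0$. Two words $u,v$ of equal length are \emph{$k$-abelian equivalent}, in symbols $u\sim_kv$, if $|u|_z=|v|_z$ whenever $1\leq|z|\leq k$. The \emph{$k$-abelian complexity} $\PP^{(k)}_\cc(n)$ is the number of classes of $\sim_k$ among the factors of $\cc$ of length $n$.
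\end{definition}

\begin{definition}[see \cite{AS92,AS03}]
Let $q\geq2$. The \emph{$q$-kernel} of $f:\N^r\to\Z$ consists of the functions $\mathbf n\mapsto f(q^t\mathbf n+\mathbf a)$, where $t\geq0$ and $\mathbf a\in\{0,\dots,q^t-1\}^r$. We call $f$ \emph{$q$-automatic} if this kernel is finite, and \emph{$q$-regular} if it generates a finitely generated $\Z$-module. A subset of $\N^r$ is $q$-automatic if its indicator function is.
\end{definition}

Chen, L\"u and Wu \cite{CLW} proved that, for the classical Cantor sequence, $\PP_\cc^{(k)}$ is $3$-regular for each fixed $k$. For a general digit set, the answer depends on the geometry of the Cantor set $K=\{\sum_{i\geq1}a_ib^{-i}\mid a_i\in D\}$. We call $D$ \emph{separated} if the pieces $(K+a)/b$, $a\in D$, are pairwise disjoint. This is the strong separation condition. Two pieces meet only when their digits are consecutive and $0,1\in K$, so
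\begin{equation}\label{eq:sep}
D\text{ is not separated}\iff w\text{ begins with $1$, ends with $1$ and contains $11$}.
\end{equation}

Our first result extends the theorem of \cite{CLW} to all separated digit sets, and it treats $k$ as a second variable.

\begin{theorem}\label{thm:A}
If $D$ is separated, then the function $(k,n)\mapsto\PP^{(k)}_\cc(n)$ is $b$-regular. In particular, $\PP_\cc^{(k)}$ is a $b$-regular sequence for each $k$.
\end{theorem}

For $w=101$, this says that one finite system of recurrences governs all the complexities in \cite{CLW} at once. Our second result shows that regularity fails for every other digit set.

\begin{theorem}\label{thm:B}
Suppose that $D$ is not separated, and let $k\geq2$ and $q\geq2$. Then there is no $q$-regular sequence $f$ with $f(n)/\PP_\cc^{(k)}(n)\to1$ as $n\to\infty$.
\end{theorem}

The abelian complexity $\PP_\cc^{(1)}$ is always $b$-regular (Proposition \ref{prop:ab}), so the classification is complete.

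\begin{corollary}\label{cor:main}
Let $k\geq1$. The sequence $\PP_\cc^{(k)}$ is $b$-regular if and only if $k=1$ or $D$ is separated.
\end{corollary}

Parreau, Rigo, Rowland and Vandomme \cite{PRRV} conjectured that every $b$-automatic sequence has $b$-regular $k$-abelian complexity. The $2$-abelian complexity of the Thue--Morse sequence \cite{Gr,PRRV} and the theorem of \cite{CLW} were part of the evidence. Recently, Allouche, Rampersad, Rigo, Shallit and Stipulanti \cite{ARRSS} refuted the conjecture by an example with $k=1$. Theorem \ref{thm:B} gives counterexamples of another kind. For instance, the fixed point starting with $1$ of
\[1\mapsto1101,\qquad0\mapsto0000\]
has regular abelian complexity, while its $k$-abelian complexity is not regular for any $k\geq2$. A fixed point of a non-primitive uniform morphism on two letters is either ultimately constant or, after renaming the letters, of the form \eqref{eq:def}. Hence Corollary \ref{cor:main} decides the conjecture for all such fixed points.

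The closest positive results are the following. For $0\in D$, the regularity of $\PP_\cc^{(1)}$ follows from the work of Blanchet-Sadri, Seita and Wise \cite{BSW}, as noted in \cite{ARRSS}. L\"u et al.\ \cite{L22} considered generalized Cantor sequences whose sets of factors are closed under reversal. They obtained the regularity of the abelian complexity of the $2$-block sequence and, under certain conditions, of the $2$-abelian complexity. (We rely on the abstract of \cite{L22} and on the account in \cite{ARRSS}, and have not compared its hypotheses with ours.) For arbitrary digit sets, closure under reversal is neither necessary nor sufficient for the regularity of $\PP_\cc^{(2)}$, as $w=101001$ and $w=11011$ show. Couvreur, Delacourt, Ollinger, Popoli, Shallit and Stipulanti \cite{CDO} introduced the study of regularity in $(k,n)$. They proved it for automatic sequences in which $|u|_z-|v|_z$ is bounded over all words $z$ and all factors $u,v$ of equal length. No sequence \eqref{eq:def} has this property, even for $z=1$, but we adapt their argument to prove Theorem \ref{thm:A}.

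Section \ref{sec:ab} deals with the abelian complexity, and Section \ref{sec:pos} contains the proof of Theorem \ref{thm:A}. In Section \ref{sec:lim}, we express the main term of $\PP_\cc^{(k)}$ through $2$-abelian classes when $D$ is not separated. In Section \ref{sec:neg}, we analyse this main term and prove Theorem \ref{thm:B}.

\section{Abelian complexity}\label{sec:ab}

We begin by recalling three standard facts.
\begin{itemize}
\item[(F1)] A subset of $\N^r$ is $b$-automatic if and only if it is accepted by a finite automaton reading base-$b$ expansions in parallel, most significant digit first. A set defined by a first-order formula from addition, order and $b$-automatic sets is $b$-automatic \cite{BHMV}.
\item[(F2)] If $X\subset\N^{r+1}$ is $b$-automatic and $f(\mathbf n)=\#\{x\mid(\mathbf n,x)\in X\}$ is always finite, then $f$ is $b$-regular \cite{CRS}.
\item[(F3)] The $b$-regular functions form a ring under pointwise operations. A function is $b$-automatic if and only if it is $b$-regular and bounded \cite{AS92,AS03}.
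\end{itemize}
The last two facts hold in any number of variables. For (F2), splitting $x$ into residue classes modulo $b^t$ writes each element of the kernel of $f$ as a sum of counting functions of the finitely many sets in the kernel of $X$. For (F3), sums and products are handled by taking unions and products of generating sets. Also, the functions in a finite-dimensional space are determined by their values on a fixed finite set, so a bounded regular function has a finite kernel.

Let $S(x):=|\cc[0,x)|_1$. The next lemma uses the fact that $S(x)$ in base $d$ can be followed by an automaton reading $x$ in base $b$. This two-base synchronization was used by Rampersad and Shallit \cite{RS}, and Burns \cite{Bu} verified it for the classical Cantor sequence. Its application to abelian complexity follows Shallit \cite{Sh}.

\begin{lemma}\label{lem:ab}
The set $\mathcal A:=\{(x,y,n)\mid\cc[x,x+n)\sim_1\cc[y,y+n)\}$ is $b$-automatic.
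\end{lemma}
\begin{proof}
By \eqref{eq:def}, for $x\geq1$ and $0\leq a<b$,
\[S(bx+a)=dS(x)+(1-w_0)+c_x|w_0\cdots w_{a-1}|_1.\]
So, for every $x\geq0$, the number $S(bx+a)-dS(x)$ lies in $[0,b]$ and depends only on $a$, on $c_x$ and on whether $x=0$. A finite automaton can keep track of these data.

Put $\Delta=S(x_1)-S(x_2)-S(x_3)+S(x_4)$. Appending one digit to each $x_i$ replaces $\Delta$ by $d\Delta+\theta$, where $|\theta|\leq2b$ and $\theta$ is known to the automaton. If $|\Delta|>2b$, then $|d\Delta+\theta|>2b$. Hence an automaton tests $\Delta=0$ by storing $\Delta$ while $|\Delta|\leq2b$ and rejecting otherwise. Now substitute $(x+n,x,y+n,y)$ and use (F1).
\end{proof}

\begin{proposition}\label{prop:ab}
For every $D$, the sequence $\PP_\cc^{(1)}$ is $b$-regular.
\end{proposition}
\begin{proof}
$\PP_\cc^{(1)}(n)$ counts the integers $x$ such that $(x,y,n)\notin\mathcal A$ for all $y<x$. Apply (F1) and (F2).
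\end{proof}

\section{From abelian equivalence to $k$-abelian equivalence}\label{sec:pos}

In the classical Cantor sequence, abelian equivalent factors with the same prefix and suffix of length $k-1$ are $k$-abelian equivalent \cite[Theorem 1]{CLW}. We prove a bounded version of this statement for all separated digit sets.

Let $\sigma$ be the morphism $0\mapsto0^b$, $1\mapsto w$. A \emph{$j$-block} is an interval $[tb^j,(t+1)b^j)$. For $t\geq1$, it carries the word $\sigma^j(c_t)$. For $t=0$, it carries at most $1+d+\dots+d^j\leq2d^j$ ones.

\begin{lemma}\label{lem:block}
Let $j\geq0$.
\begin{enumerate}
\item[(a)] Every $(j+2)$-block contains $b^j$ consecutive zeros of $\cc$.
\item[(b)] If $D$ is separated, then two ones of $\cc$ in different $(j+1)$-blocks are at distance greater than $b^j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a digit $a\notin D$. Take the integers of the block whose digits of weights $b^{j+1}$ and $b^j$ are $1$ and $a$.

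(b) If $w_0=0$, every $(j+1)$-block but the first begins with $b^j$ zeros. If $w_{b-1}=0$, every $(j+1)$-block ends with $b^j$ zeros. In the remaining case, $\cc=\sigma^\infty(1)$ and $w$ avoids $11$ by \eqref{eq:sep}. By induction, every $\sigma^i(1)$ avoids $11$. So two blocks containing ones are never adjacent.
\end{proof}

\begin{proposition}\label{prop:bal}
Suppose that $D$ is separated. If $u,v$ are factors of $\cc$ with $|u|_1=|v|_1$, then
\[\bigl||u|_z-|v|_z\bigr|\leq24b^5\]
for every word $z$ containing a $1$.
\end{proposition}
\begin{proof}
We may assume that $z$ occurs in $\cc$. Let $j\geq0$ be minimal with $b^j\geq|z|$. By Lemma \ref{lem:block}(b), the ones of an occurrence of $z$ lie in a single $(j+1)$-block. We say that this block \emph{owns} the occurrence.

We claim that a block owns at most $2b^5$ occurrences. They all start in an interval of length $2b^{j+1}$, which settles the case $j\leq4$. If $j\geq5$, then $|z|>2b^{j-2}$, so an occurrence of $z$ covers a $(j-2)$-block. By Lemma \ref{lem:block}(a), $z$ contains $0^L1$ or $10^L$, where $L=b^{j-4}$. Neither word can overlap itself. So distinct occurrences of $z$ start more than $L$ apart, and the claim follows.

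By Lemma \ref{lem:block}(b) again, every block that contains a one, except possibly the first block, owns exactly
\[N:=\bigl|0^{b^j}\sigma^{j+1}(1)0^{b^j}\bigr|_z\leq2b^5\]
occurrences. Fix an occurrence of $u$. Among the $(j+1)$-blocks that it meets, discard the first two and the last two, and let $t(u)$ count the remaining blocks that contain a one. Then
\[0\leq|u|_z-Nt(u)\leq8b^5,\qquad0\leq|u|_1-d^{j+1}t(u)\leq8d^{j+1}.\]
The same holds for $v$. Thus $|t(u)-t(v)|\leq8$, and $\bigl||u|_z-|v|_z\bigr|\leq8N+8b^5\leq24b^5$.
\end{proof}

We can now run the argument of \cite[Section 3]{CDO} on the set $\mathcal A$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (F1) and (F2), the function
\[G(x,n,t,\ell):=\#\{s\mid x\leq s,\ s+\ell\leq x+n,\ \cc[s,s+\ell)=\cc[t,t+\ell)\}\]
is $b$-regular. Let $\chi(x,y,n,t,\ell)$ be $1$ if $(x,y,n)\in\mathcal A$ and $\cc[t,t+\ell)$ contains a $1$, and $0$ otherwise. It is $b$-automatic by Lemma \ref{lem:ab} and (F1). The function
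\[F(x,y,n,t,\ell):=\chi(x,y,n,t,\ell)\bigl(G(x,n,t,\ell)-G(y,n,t,\ell)\bigr)\]
is $b$-regular, and it is bounded by Proposition \ref{prop:bal}. So it is $b$-automatic by (F3).

In a word of given length, the number of occurrences of $0^\ell$ is determined by those of the other words of length $\ell$. Hence, for $k\geq1$,
\[\cc[x,x+n)\sim_k\cc[y,y+n)\]
holds if and only if $(x,y,n)\in\mathcal A$ and $F(x,y,n,t,\ell)=0$ for all $t$ and all $\ell\leq k$. For $k=0$, it always holds. By (F1), this relation in $(x,y,k,n)$ is $b$-automatic. Finally, $\PP_\cc^{(k)}(n)$ counts the $x$ that are related to no $y<x$. So (F2) applies, with $k$ either variable or fixed.
\end{proof}

\section{From $k$-abelian complexity to $2$-abelian classes}\label{sec:lim}

From now on, $D$ is not separated and $k\geq2$ is fixed. By \eqref{eq:sep}, we have $d\geq3$ and $\cc=\sigma^\infty(1)$, and $\sigma^j(1)$ is both a prefix and a suffix of $\sigma^{j+1}(1)$. Let $\pi(0)<\pi(1)<\cdots$ be the positions of the ones in $\cc$, and put
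\[e_j:=|\sigma^j(1)|_{11},\qquad E(x):=|\cc[0,x]|_{11},\qquad H(m):=E(\pi(m)).\]
Let $x=x'b^j+x''$ with $0\leq x''<b^j$. Then $c_x=c_{x'}c_{x''}$. Counting inside the $j$-blocks and across their boundaries gives
\begin{equation}\label{eq:SE}
S(x)=d^jS(x')+c_{x'}S(x''),\qquad E(x)=e_jS(x')+E(x')+c_{x'}E(x'').
\end{equation}
In particular,
\begin{equation}\label{eq:H}
H(md^j+\mu)=e_jm+H(m)+H(\mu)\qquad(0\leq\mu<d^j).
\end{equation}
The reversal of $w$ also satisfies the condition in \eqref{eq:sep}, and the factors of its Cantor sequence are the reversals of the factors of $\cc$. Let $\bar\pi$ and $\bar H$ be its functions $\pi$ and $H$. A prefix (resp.\ suffix) of $\sigma^j(1)$ with $\mu+1$ ones contains $H(\mu)$ (resp.\ $\bar H(\mu)$) occurrences of $11$.

For $n,m\geq0$, consider the factors $z$ of $\cc$ with $|z|=n+1$ and $|z|_1=m+1$, and define the finite sets
\begin{align*}
T(n,m)&:=\{|z|_{11}\mid z\text{ begins with $1$ and ends with $1$}\},\\
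U(n,m)&:=\{|z|_{11}\mid z\text{ begins with $0$ and ends with $1$}\},\\
V(n,m)&:=\{|z|_{11}\mid z\text{ begins with $1$ and ends with $0$}\}.
\end{align*}
Their elements correspond to $2$-abelian classes. We shall see that $U$ and $V$ determine the main term of $\PP_\cc^{(k)}$, up to three constants depending on $k$.

Let $\Psi(u)$ be the vector of the numbers $|u|_z$, where $z$ runs over the words of length at most $k$ that contain a $1$. Words $u,v$ of equal length satisfy $u\sim_kv$ if and only if $\Psi(u)=\Psi(v)$. For $|u|,|v|\geq k$, the vector
\[\Psi(uv)-\Psi(u0^k)-\Psi(0^kv)\]
depends only on the last $k$ letters of $u$ and the first $k$ letters of $v$. It vanishes if either of these two words is $0^k$. Let $J$ be its value for $u=v=\sigma^j(1)$, where $b^j\geq k$. Then $J$ is independent of $j$, and its coordinates at the words $1$ and $11$ are $0$ and $1$.

Put $\Gamma_j:=\Psi(0^k\sigma^j(1)0^k)$. Let $a,a'$ be letters, let $s$ be a suffix of $\sigma^j(a)$ and let $p$ be a prefix of $\sigma^j(a')$, with $|s|,|p|\geq k$. Cutting at each block boundary, we get
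\begin{equation}\label{eq:Psi}
\Psi\bigl(s\,\sigma^j(u)\,p\bigr)=\Psi(s0^k)+|u|_1\Gamma_j+|aua'|_{11}J+\Psi(0^kp)
\end{equation}
for every word $u$. Let $X_j$ be the set of the vectors $\Psi(0^kp)$, where $p$ is a nonempty prefix of $\sigma^j(1)$. Let $Y_j$ be the set of the vectors $\Psi(s0^k)$, where $s$ is a nonempty suffix of $\sigma^j(1)$. On each of these sets, the coordinate at the word $1$ takes exactly the values $1,\dots,d^j$, and it takes each of them at most $k$ times.

\begin{lemma}\label{lem:const}
The limits
\[\alpha:=\lim_{j\to\infty}\frac{\#X_j}{d^j},\qquad\bar\alpha:=\lim_{j\to\infty}\frac{\#Y_j}{d^j},\qquad\beta_\ell:=\lim_{j\to\infty}\frac{\#\bigl(X_j\cap(Y_j+\ell J)\bigr)}{d^j}\quad(\ell\in\Z)\]
exist. We have $\alpha,\bar\alpha\geq1$, and $\beta_\ell=0$ for $\ell\neq0$. The number $\beta:=\beta_0$ satisfies $0\leq\beta\leq\min(\alpha,\bar\alpha)$, and $\beta=0$ unless $H=\bar H$.
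\end{lemma}
\begin{proof}
Sort the prefixes of $\sigma^{j+1}(1)=\sigma^j(w)$ by the $j$-block in which they end. Those ending in a block of zeros, or among the first $k$ letters of a block, give $O(1)$ vectors. Argue similarly for suffixes. By \eqref{eq:Psi}, the sets $X_{j+1}$ and $Y_{j+1}$ differ in $O(1)$ elements from
\[\bigcup_{r=0}^{d-1}\bigl(X_j+r\Gamma_j+H(r)J\bigr)\quad\text{and}\quad\bigcup_{r=0}^{d-1}\bigl(Y_j+r\Gamma_j+\bar H(r)J\bigr),\]
respectively. In both unions, the coordinate at $1$ determines $r$. So $\#X_{j+1}=d\,\#X_j+O(1)$, and likewise for $Y_j$. Hence $\alpha$ and $\bar\alpha$ exist, and they are at least $1$.

If an element of $X_j\cap(Y_j+\ell J)$ has coordinate $\mu+1$ at $1$, then its coordinate at $11$ shows that $\zeta(\mu):=H(\mu)-\bar H(\mu)$ equals $\ell$. Suppose that $H=\bar H$. Then the intersection is empty for $\ell\neq0$, while the two unions give
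\[\#(X_{j+1}\cap Y_{j+1})=d\,\#(X_j\cap Y_j)+O(1).\]
So $\beta$ exists, and it clearly lies between $0$ and $\min(\alpha,\bar\alpha)$.

Suppose that $H\neq\bar H$. By \eqref{eq:H}, $\zeta(\mu)$ is the sum of the values of $\zeta$ at the base-$d$ digits of $\mu$. Since $\zeta(0)=0$ and $\zeta\neq0$, the function $\zeta$ is not constant on the digits. By the central limit theorem, only $o(d^j)$ integers $\mu<d^j$ satisfy $\zeta(\mu)=\ell$. Hence $\beta_\ell=0$ for every $\ell$.
\end{proof}

For finite sets $U,V\subset\Z$ and for $n\geq0$, put
\[\Phi(U,V):=\alpha\,\#U+\bar\alpha\,\#V-\beta\,\#(U\cap V),\qquad A(n):=\sum_{m\geq0}\Phi\bigl(U(n,m),V(n,m)\bigr).\]

\begin{proposition}\label{prop:lim}
Fix an integer $n\geq1$. If $j\to\infty$ and $N/b^j\to n$, then $d^{-j}\PP_\cc^{(k)}(N)\to A(n)$.
\end{proposition}
\begin{proof}
Write $N-1=nb^j+h$, and let $i$ be minimal with $b^i\geq|h|+k$. Then $j-i\to\infty$, so errors of size $O(d^i)$ are negligible. The implied constants depend only on $b$, $k$ and $n$. We count the values of $\Psi(\cc[x,x+N))$.

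This vector changes from $x$ to $x+1$ only if a one lies within distance $k$ of $x$ or of $x+N$. An interval of length $O(b^i)$ contains $O(d^i)$ ones. Therefore
\begin{equation}\label{eq:slide}
\text{the positions $x$ in an interval of length $O(b^i)$ give $O(d^i)$ values.}
\end{equation}
If $|x-tb^j|\leq2b^i$ for some $t\geq1$, then $\cc[x,x+N)$ is determined by $x-tb^j$ and $\cc[t-1,t+n]$. So only $O(1)$ values of $t$ need to be considered. By \eqref{eq:slide}, all positions within $2b^i$ of a multiple of $b^j$ together give $O(d^i)$ values.

It remains to consider $x=x'b^j+x''$ with $2b^i\leq x''<b^j-2b^i$. The factor then has the form $s\sigma^j(u)p$ of \eqref{eq:Psi}, where
\[z:=aua'=\cc[x',x'+n],\qquad|s|=b^j-x'',\qquad|p|=x''+h+1.\]
There are $O(1)$ factors $z$ of length $n+1$, and each of them can be combined with each $x''$. Fix $z$.

If $a=a'=0$, then \eqref{eq:Psi} gives a single value.

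If $a=a'=1$, then $0^kp$ is a prefix and $s0^k$ is a suffix of $0^k\sigma^j(1)0^k$. Number the positions so that $\sigma^j(1)$ starts at $0$. An occurrence of a word of length at most $k$ that is not contained in $[x''-b^i,x''+b^i]$ lies in exactly one of $0^kp$ and $s0^k$. So the vector $\Psi(s0^k)+\Psi(0^kp)-\Gamma_j$ depends only on $\cc[x''-b^i,x''+b^i]$. This word is determined by the contents of three consecutive $i$-blocks and the position of $x''$ in the middle one. We may thus restrict $x''$ to at most eight $i$-blocks, and \eqref{eq:slide} gives $O(d^i)$ values.

If $a=0$ and $a'=1$, then $p$ runs over all prefixes of $\sigma^j(1)$ except the $O(b^i)$ shortest and the $O(b^i)$ longest. By \eqref{eq:Psi}, we obtain all but $O(d^i)$ elements of $X_j+|u|_1\Gamma_j+|z|_{11}J$. The case $a=1$, $a'=0$ is the same with $Y_j$.

Consequently $\PP_\cc^{(k)}(N)=\#(X\cup Y)+O(d^i)$, where
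\[X=\bigcup_m\bigcup_{\ell\in U(n,m)}(X_j+m\Gamma_j+\ell J),\qquad Y=\bigcup_m\bigcup_{\ell\in V(n,m)}(Y_j+m\Gamma_j+\ell J).\]
The coordinates at $1$ and $11$ of an element of $X_j+m\Gamma_j+\ell J$ are $md^j+\mu+1$ and $me_j+\ell+H(\mu)$, for some $0\leq\mu<d^j$. The first determines $m$ and $\mu$, and the second then determines $\ell$. The same holds for $Y$ with $\bar H$. So both unions are disjoint, and
\[\#(X\cap Y)=\sum_m\sum_{\ell\in U(n,m)}\sum_{\ell'\in V(n,m)}\#\bigl(X_j\cap(Y_j+(\ell'-\ell)J)\bigr).\]
Inclusion--exclusion and Lemma \ref{lem:const} finish the proof.
\end{proof}

Let $\Omega:=\{(j,\nu)\mid j\geq0,\ 0\leq\nu<b^j\}$. For $n\geq0$, define $R_n:\Omega\to\mathbb R$ by
\[R_n(j,\nu):=A(nb^j+\nu),\]
and let $\mathcal R$ be the real vector space spanned by the functions $R_n$.

\begin{corollary}\label{cor:rank}
If some $q$-regular sequence $f$ satisfies $f(n)/\PP_\cc^{(k)}(n)\to1$, then $\dim\mathcal R<\infty$.
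\end{corollary}
\begin{proof}
Let $r$ be the rank of the module generated by the $q$-kernel of $f$. By Dirichlet's approximation theorem, there are pairs of integers $(t,i)$, both tending to infinity, with $q^t/b^i\to1$. Consider the matrix with entries
\[d^{\,j-i}f\bigl(q^tn+\lfloor q^t\nu/b^j\rfloor\bigr),\]
whose rows are indexed by $n\geq1$ and whose columns are indexed by $(j,\nu)\in\Omega$. Each column is a multiple of an element of the kernel, so all minors of order $r+1$ vanish. The argument of $f$, divided by $b^{i-j}$, tends to $nb^j+\nu$. By Proposition \ref{prop:lim}, the entry therefore tends to $R_n(j,\nu)$. Passing to the limit in the minors and adding the row $R_0$, we get $\dim\mathcal R\leq r+1$.
\end{proof}

\section{Non-regularity of the $k$-abelian complexity}\label{sec:neg}

It remains to show that $\mathcal R$ has infinite dimension. We first split each $R_n$ according to the number of ones, and describe each part by six finite sets. We then use a difference operator to isolate two of these parts, modulo a space of finite dimension.

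\subsection{Recurrence relations}
A \emph{site} is a pair $s=(n,m)\in\N^2$. Its \emph{state} is the tuple $(T_0,T_1;U_0,U_1;V_0,V_1)$, where
\[T_\kappa:=T(n+\kappa,m+\kappa)-\kappa,\qquad U_\kappa:=U(n+\kappa,m),\qquad V_\kappa:=V(n+\kappa,m).\]
Consider an occurrence of a word in $\sigma^j(11)$ that starts in the first half. We say that it is of \emph{kind} $0$ if it ends in the first half, and of \emph{kind} $1$ if it ends in the second. For $(j,\nu)\in\Omega$, define $T^\kappa(j,\nu,\mu)$ like $T(\nu,\mu)$, but using only the words with an occurrence of kind $\kappa$ in $\sigma^j(11)$. Define $U^\kappa(j,\nu,\mu)$ and $V^\kappa(j,\nu,\mu)$ in the same way.

Below, $[\,\cdot\,]$ is $1$ if the enclosed statement is true and $0$ otherwise. Sums of sets are sumsets, so a sum with an empty term is empty.

\begin{lemma}\label{lem:rec}
Let $(n,m)$ be a site, $(j,\nu)\in\Omega$ and $0\leq\mu<d^j$. Put $N=nb^j+\nu$, $M=md^j+\mu$, $\varepsilon=[\pi(\mu)<\nu]$ and $\bar\varepsilon=[\bar\pi(\mu)<\nu]$. Then
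\begin{align*}
T(N,M)-e_jm&=\bigcup_{\kappa=0,1}\bigl(T_\kappa+T^\kappa(j,\nu,\mu)\bigr),\\
U(N,M)-e_jm&=\bigl(U_\varepsilon+H(\mu)\bigr)\cup\bigcup_{\kappa=0,1}\bigl(T_\kappa+U^\kappa(j,\nu,\mu)\bigr),\\
V(N,M)-e_jm&=\bigl(V_{\bar\varepsilon}+\bar H(\mu)\bigr)\cup\bigcup_{\kappa=0,1}\bigl(T_\kappa+V^\kappa(j,\nu,\mu)\bigr).
\end{align*}
\end{lemma}
\begin{proof}
Let $z=\cc[x,y]$ with $y-x=N$ and $c_y=1$. Then $|z|_1-1=S(y)-S(x)$ and $|z|_{11}=E(y)-E(x)$. Write $x=x'b^j+x''$ and $y=y'b^j+y''$ as in \eqref{eq:SE}, and put $\kappa=[y''<\nu]$ and $z'=\cc[x',y']$. We have
\[y'-x'=n+\kappa,\qquad y''+\kappa b^j-x''=\nu,\qquad c_{y'}=c_{y''}=1.\]
Conversely, any $y''<b^j$ with $c_{y''}=1$ can be combined with any factor $z'$ of length $n+\kappa+1$ that ends with $1$.

Suppose that $c_{x'}=0$. Then $z$ begins with $0$, and \eqref{eq:SE} gives
\[|z|_1-1=d^j(|z'|_1-1)+S(y''),\qquad|z|_{11}=e_j(|z'|_1-1)+|z'|_{11}+E(y'').\]
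So $|z|_1-1=M$ if and only if $|z'|_1-1=m$ and $y''=\pi(\mu)$. In that case $\kappa=\varepsilon$, and we obtain the term $U_\varepsilon+H(\mu)$.

Suppose that $c_{x'}=1$. Let $z''$ be the factor of $\sigma^j(11)$ from position $x''$ to position $y''+\kappa b^j$. This is an occurrence of kind $\kappa$, and $z''$ has the same first and last letters as $z$. Since $|z''|\leq b^j$, we have $1\leq|z''|_1\leq d^j$. Moreover,
\[|z''|_1-1=\kappa d^j+S(y'')-S(x''),\qquad|z''|_{11}=\kappa(e_j+1)+E(y'')-E(x'').\]
With $m':=|z'|_1-1-\kappa$, the relations \eqref{eq:SE} become
\[|z|_1-1=d^jm'+(|z''|_1-1),\qquad|z|_{11}=e_jm'+(|z'|_{11}-\kappa)+|z''|_{11}.\]
So $|z|_1-1=M$ if and only if $m'=m$ and $|z''|_1-1=\mu$. This gives the remaining terms of the first two formulas. The third formula is the second one for the reversal of $w$.
\end{proof}

For a site $s=(n,m)$, define $\rho_s:\Omega\to\mathbb R$ by
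\[\rho_s(j,\nu):=\sum_{0\leq\mu<d^j}\Phi\bigl(U(nb^j+\nu,md^j+\mu),\,V(nb^j+\nu,md^j+\mu)\bigr).\]
Then $R_n=\sum_m\rho_{(n,m)}$. By Lemma \ref{lem:rec}, $\rho_s$ depends only on the state of $s$, and it is unchanged when all six sets are translated by the same integer. We therefore identify states that differ by such a translation. A site is called
\begin{itemize}
\item \emph{dead} if $T_0=T_1=\emptyset$;
\item \emph{full} if $T_0=T_1$ is a singleton;
\item \emph{half} if $T_0=\emptyset$ and $T_1$ is a singleton.
\end{itemize}
The state of a full or half site is always normalized so that $T_1=\{0\}$.

Let $\delta(j,\nu):=d^j$, and let $\varphi(x,y):=\alpha x+\bar\alpha y-\beta xy$ for $x,y\in\{0,1\}$. By Lemma \ref{lem:const}, $\varphi$ is nondecreasing in each variable.

\begin{lemma}\label{lem:rho}
If $s$ is dead, then $\rho_s$ is a multiple of $\delta$. If $s$ is full or half, then $\rho_s=\sum_{\ell\in\Z}\rho_{s,\ell}$, where
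\begin{equation}\label{eq:layer}
\rho_{s,\ell}(j,\nu):=\sum_{0\leq\mu<d^j}\varphi\Bigl([\ell\in U_\varepsilon\text{ or }\ell+H(\mu)\in\widehat U],\ [\ell\in V_{\bar\varepsilon}\text{ or }\ell+\bar H(\mu)\in\widehat V]\Bigr).
\end{equation}
Here $\varepsilon,\bar\varepsilon$ are as in Lemma \ref{lem:rec}. The pair $(\widehat U,\widehat V)$ is $(U^0\cup U^1,V^0\cup V^1)$ for a full site and $(U^1,V^1)$ for a half site, evaluated at $(j,\nu,\mu)$.
\end{lemma}
\begin{proof}
Since $\beta=0$ or $H=\bar H$, all finite sets $U,V\subset\Z$ and all $\mu$ satisfy
\begin{equation}\label{eq:Phi}
\Phi(U,V)=\sum_{\ell\in\Z}\varphi\bigl([\ell+H(\mu)\in U],[\ell+\bar H(\mu)\in V]\bigr).
\end{equation}
Together with Lemma \ref{lem:rec}, this proves the second assertion.

Let $s$ be dead. A factor contributing to $U_0$ begins with $0$, so it extends to the left in $\cc$. The new letter is $0$, since $T_1=\emptyset$. Conversely, deleting the first letter of a factor contributing to $U_1$ leaves a word that begins with $0$, since $T_0=\emptyset$. Thus $U_0=U_1$, and by reversal $V_0=V_1$. Lemma \ref{lem:rec} and \eqref{eq:Phi} now give $\rho_s=\Phi(U_0,V_0)\delta$.
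\end{proof}

For $s=(n,m)$, $0\leq a<b$ and $0\leq r<d$, put $s_{a,r}:=(bn+a,dm+r)$. Let $g\geq1$ be the least integer such that $10^g1$ occurs in $w$.

\begin{lemma}\label{lem:step}
Let $s$ be a site with state $(T_0,T_1;U_0,U_1;V_0,V_1)$.
\begin{enumerate}
\item[(a)] The site $s_{0,r}$ is dead for $r\neq0$, and $s_{0,0}$ has state
\[(T_0,\ T_0\cup T_1;\ U_0,\ U_1\cup T_0;\ V_0,\ V_1\cup T_0).\]
\item[(b)] The site $s_{b-1,r}$ is dead for $r\neq d-1$, and $s^+:=s_{b-1,d-1}$ has state
\[(T_0\cup T_1,\ T_1;\ U_0\cup(T_1+1),\ U_1;\ V_0\cup(T_1+1),\ V_1).\]
\item[(c)] Let $s$ be full or half, and let $r\neq0$. Then the first two sets $T_0',T_1'$ in the state of $s_{g,r}$ satisfy $T_1'\subset T_0'$ and $\#T_0'\leq1$.
\item[(d)] If $s$ is half, then $s_{g,0}$ is dead. If $s$ is full and $0\in U_1\cap V_1$, then $s_{g,0}$ has state
\[(\emptyset,\ \{0\};\ U_1+1,\ U_1+1;\ V_1+1,\ V_1+1).\]
\end{enumerate}
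\end{lemma}
\begin{proof}
We use Lemma \ref{lem:rec} with $j=1$, and we omit this argument from $T^\kappa$ and $U^\kappa$. The assertions on $V$ follow from those on $U$ by reversal. Note that $T(N,M)$ is empty unless one of the sets $T^\kappa(N\bmod b,M\bmod d)$ is nonempty.

For $\nu\in\{0,1,b-1\}$, the nonempty sets $T^\kappa(\nu,\mu)$ and $U^\kappa(\nu,\mu)$ are
\begin{gather*}
T^0(0,0)=\{0\},\qquad T^0(1,1)=T^1(1,1)=\{1\},\qquad U^0(1,0)=\{0\},\\
T^0(b-1,d-1)=T^1(b-1,d-1)=\{e_1\},\qquad U^1(b-1,d-1)=\{e_1+1\}.
\end{gather*}
For the second line, observe that the factors of length $b$ of $ww$ are the cyclic shifts of $w$. The cyclic word $w$ has $e_1+1$ occurrences of $11$, and $w$ itself contains both $11$ and $10$. This list gives the assertions on dead sites in (a) and (b).

Since $\pi(0)=H(0)=0$, the sets $T(bn,dm)$, $T(bn+1,dm+1)-1$, $U(bn,dm)$ and $U(bn+1,dm)$ are the first four sets in (a), translated by $e_1m$. This proves (a).

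For (b), put $e=e_1(m+1)$. Using $\pi(d-1)=b-1$ and $H(d-1)=e_1$, we find
\begin{align*}
T(bn+b-1,dm+d-1)&=e+(T_0\cup T_1),\\
T(bn+b,dm+d)-1&=e+T_1,\\
U(bn+b-1,dm+d-1)&=e+\bigl(U_0\cup(T_1+1)\bigr),\\
U(bn+b,dm+d-1)&=e+U_1.
\end{align*}
In the second and fourth lines, Lemma \ref{lem:rec} is applied with $\nu=0$ to the sites $(n+1,m+1)$ and $(n+1,m)$. This proves (b).

For (c) and (d), note that $g+1<b$. A factor of $ww$ of length $g+1$ or $g+2$ that begins and ends with $1$ is one of $1^{g+1}$, $1^{g+2}$ and $10^g1$. So $s_{g,r}$ is dead unless $r\in\{0,g\}$. We mark the sets of $s_{g,r}$, translated by $-e_1m$, with primes.

For $r=g$, the set $T_0'$ is the union of the sets $T_\kappa+g$ for which $1^{g+1}$ has an occurrence of kind $\kappa$. The set $T_1'$ is the same union for $1^{g+2}$. As $g+1\geq2$, an occurrence of $1^{g+2}$ contains an occurrence of $1^{g+1}$ of the same kind. This proves (c).

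Let $r=0$. The word $10^g1$ has an occurrence of kind $0$ but none of kind $1$, because an occurrence of kind $1$ contains $11$. Hence $T_0'=\emptyset$ and $T_1'=T_0-1$. For $\nu\in\{g,g+1\}$ and $\mu=0$, we have $\varepsilon=1$, $U^0(\nu,0)\subset\{0\}$ and $U^1(\nu,0)=\emptyset$. So both $U_0'$ and $U_1'$ lie between $U_1$ and $U_1\cup T_0$. Translating by $1$ gives (d).
\end{proof}

\subsection{The dimension of $\mathcal R$}
For a digit $a$ and a function $F$ on $\Omega$, let $(L_aF)(j,\nu):=F(j+1,ab^j+\nu)$. Directly from the definitions,
\begin{equation}\label{eq:L}
L_aR_n=R_{bn+a},\qquad L_a\rho_s=\sum_{r=0}^{d-1}\rho_{s_{a,r}},\qquad L_a\delta=d\delta.
\end{equation}
In particular, $\mathcal R$ is invariant under the operator
\[\Lambda:=(L_{b-1}-\mathrm{Id})\,L_0\,L_g\,L_0.\]
Let $\mathcal E$ be the space spanned by $\delta$ and the functions $\rho_{s^+}-\rho_s$, where $s$ runs over the full sites.

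\begin{lemma}\label{lem:iso}
The space $\mathcal E$ has finite dimension. For every $p\geq1$, there are a full site $B_p$ and a half site $C_p$, both with $U_0=U_1=V_0=V_1=\{1,\dots,p\}$, such that
\[\rho_{B_p}-\rho_{C_p}\in\mathcal R+\mathcal E.\]
\end{lemma}
\begin{proof}
Let $s$ be full. By Lemma \ref{lem:step}(b), $s^+$ is full, and its state arises from that of $s$ by inserting the element $1$ into $U_0$ and $V_0$. So Lemma \ref{lem:rho} gives $\rho_{s^+}-\rho_s=\rho_{s^+,1}-\rho_{s,1}$. For a full site, $\rho_{s,1}$ depends only on which of $U_0,U_1,V_0,V_1$ contain $1$. Hence $\dim\mathcal E\leq17$.

Now let $s$ be full or half. We compute $\Lambda\rho_s$ modulo $\mathcal E$, using \eqref{eq:L} and Lemma \ref{lem:step}. Dead sites can be dropped at every stage, since they only produce multiples of $\delta$.

The first operator $L_0$ replaces $s$ by $s':=s_{0,0}$. If $s$ is half, then so is $s'$. If $s$ is full, then so is $s'$, and $0$ is inserted into $U_1$ and $V_1$. Next, $L_g$ replaces $s'$ by the sites $s'_{g,r}$. Suppose that $r\neq0$ and $s'_{g,r}$ is not dead. By (c) and (a), the second operator $L_0$ turns this site into a full site. By (b), the operator $L_{b-1}-\mathrm{Id}$ then sends its function $\rho$ into $\mathcal E$. So only $r=0$ matters. By (d),
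\begin{equation}\label{eq:half}
\Lambda\rho_s\in\mathcal E\qquad\text{if $s$ is half.}
\end{equation}
If $s$ is full, put $U^*=(U_1\cup\{0\})+1$ and $V^*=(V_1\cup\{0\})+1$. By (d), the site $s'_{g,0}$ has state $(\emptyset,\{0\};U^*,U^*;V^*,V^*)$. By (a), $L_0$ replaces it by a site $C$ with the same state. Since $1\in U^*\cap V^*$, the site $B:=C^+$ has state $(\{0\},\{0\};U^*,U^*;V^*,V^*)$. Thus
\begin{equation}\label{eq:full}
\Lambda\rho_s\equiv\rho_B-\rho_C\pmod{\mathcal E}\qquad\text{if $s$ is full.}
\end{equation}
The right-hand side depends only on $U_1$ and $V_1$, which are the same for $s$ and $s^+$. Therefore $\Lambda\mathcal E\subset\mathcal E$.

The site $(0,0)$ has state $(\{0\},\{0\};\emptyset,\{0\};\emptyset,\{0\})$, and all six sets of $(0,m)$ are empty for $m\geq1$. So $R_0=\rho_{(0,0)}$. Induction on $p$, using \eqref{eq:half}, \eqref{eq:full} and $\Lambda\mathcal E\subset\mathcal E$, now gives sites $B_p$ and $C_p$ with the stated sets such that
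\[\Lambda^pR_0\equiv\rho_{B_p}-\rho_{C_p}\pmod{\mathcal E}.\qedhere\]
\end{proof}

For $\ell\in\Z$, define $Q_\ell:\Omega\to\mathbb R$ by
\begin{multline}\label{eq:Q}
Q_\ell(j,\nu):=\sum_{0\leq\mu<d^j}\Bigl(\varphi\bigl([\ell+H(\mu)\in U^0\cup U^1],[\ell+\bar H(\mu)\in V^0\cup V^1]\bigr)\\
-\varphi\bigl([\ell+H(\mu)\in U^1],[\ell+\bar H(\mu)\in V^1]\bigr)\Bigr),
\end{multline}
where the sets are evaluated at $(j,\nu,\mu)$. Every term of this sum is nonnegative. At each point of $\Omega$, only finitely many of the functions $Q_\ell$ are nonzero.

\begin{lemma}\label{lem:Q}
There are arbitrarily large $\ell$ for which $Q_\ell$ is not identically zero.
\end{lemma}
\begin{proof}
For a factor $z$ that begins with $0$ and ends with $1$, call
\[\mathrm{ex}(z):=|z|_{11}-H(|z|_1-1)\]
its \emph{excess}. We first show that the excess is unbounded above. Let $1^t0$ be a prefix of $w$, so that $H(t)=t-1$. The word $1^{t+1}$ occurs in $ww$, and hence $T(t,t)=\{t\}$. Given $z$, choose $j$ such that $z$ occurs in $\sigma^j(1)$. Lemma \ref{lem:rec}, applied to the site $(t,t)$, yields a factor that begins with $0$, ends with $1$, and has $td^j+|z|_1$ ones and $e_jt+t+|z|_{11}$ occurrences of $11$. By \eqref{eq:H}, its excess is $\mathrm{ex}(z)+1$.

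Now let $z=\cc[x,y]$ have large excess. Choose $i$ with $y<b^i$, and put
\[\tilde z:=\cc[x,b^i)\;0^{gb^{i+2}}\;\cc[0,y].\]
This word occurs in $\sigma^{i+2}(10^g1)$, and hence in $\sigma^{i+3}(1)$. We have $|\tilde z|_1=d^i+|z|_1\leq2d^i$ and $|\tilde z|_{11}=e_i+|z|_{11}$. By \eqref{eq:H}, its excess is $\ell:=\mathrm{ex}(z)-H(1)$.

Take $j=i+3$, $\nu=|\tilde z|-1$ and $\mu=|\tilde z|_1-1$. Then $\ell+H(\mu)\in U^0(j,\nu,\mu)$. An occurrence of kind $1$ in $\sigma^j(11)$ of length $\nu+1>2b^{i+1}$ covers one of the two copies of $\sigma^{i+1}(1)$ next to the middle. So it has at least $d^{i+1}>2d^i$ ones. Therefore $U^1(j,\nu,\mu)=V^1(j,\nu,\mu)=\emptyset$, and \eqref{eq:Q} gives $Q_\ell(j,\nu)\geq\varphi(1,0)=\alpha>0$.
\end{proof}

\begin{proposition}\label{prop:inf}
The space $\mathcal R$ has infinite dimension.
\end{proposition}
\begin{proof}
By \eqref{eq:layer}, the difference $\rho_{B_p,\ell}-\rho_{C_p,\ell}$ is zero for $1\leq\ell\leq p$ and equals $Q_\ell$ for all other $\ell$. So Lemma \ref{lem:iso} gives
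\[Q_{p+1}=(\rho_{B_p}-\rho_{C_p})-(\rho_{B_{p+1}}-\rho_{C_{p+1}})\in\mathcal R+\mathcal E\qquad(p\geq1).\]
Suppose that $\dim\mathcal R<\infty$. Then $\mathcal R+\mathcal E$ has finite dimension, so its elements are determined by their values on some finite subset of $\Omega$. For all large $\ell$, the function $Q_\ell$ vanishes on this subset, and hence everywhere. This contradicts Lemma \ref{lem:Q}.
\end{proof}

Combining Corollary \ref{cor:rank} with Proposition \ref{prop:inf}, we obtain Theorem \ref{thm:B}.

\begin{thebibliography}{99}

\bibitem{ARRSS} J.-P. Allouche, N. Rampersad, M. Rigo, J. Shallit and M. Stipulanti, An example of an automatic sequence with non-regular abelian complexity, arXiv:2610.03837 (2026).

\bibitem{AS92} J.-P. Allouche and J. Shallit, The ring of $k$-regular sequences, \emph{Theoret. Comput. Sci.} 98 (1992), 163--197.

\bibitem{AS03} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences: Theory, Applications, Generalizations}, Cambridge University Press, 2003.

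\bibitem{BSW} F. Blanchet-Sadri, D. Seita and D. Wise, Computing abelian complexity of binary uniform morphic words, \emph{Theoret. Comput. Sci.} 640 (2016), 41--51.

\bibitem{BHMV} V. Bruy\`ere, G. Hansel, C. Michaux and R. Villemaire, Logic and $p$-recognizable sets of integers, \emph{Bull. Belg. Math. Soc.} 1 (1994), 191--238.

\bibitem{Bu} R. Burns, Synchronisation of running sums of automatic sequences, arXiv:2405.17536 (2024).

\bibitem{CRS} \'E. Charlier, N. Rampersad and J. Shallit, Enumeration and decidable properties of automatic sequences, \emph{Internat. J. Found. Comput. Sci.} 23 (2012), 1035--1066.

\bibitem{CLW} J. Chen, X. L\"u and W. Wu, On the $k$-abelian complexity of the Cantor sequence, \emph{J. Combin. Theory Ser. A} 155 (2018), 287--303; arXiv:1703.04063.

\bibitem{CDO} J.-M. Couvreur, M. Delacourt, N. Ollinger, P. Popoli, J. Shallit and M. Stipulanti, Effective computation of generalized abelian complexity for Pisot type substitutive sequences, arXiv:2504.13584 (2025).

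\bibitem{Gr} F. Greinecker, On the $2$-abelian complexity of the Thue--Morse word, \emph{Theoret. Comput. Sci.} 593 (2015), 88--105.

\bibitem{KSZ} J. Karhum\"aki, A. Saarela and L. Q. Zamboni, On a generalization of Abelian equivalence and complexity of infinite words, \emph{J. Combin. Theory Ser. A} 120 (2013), 2189--2206.

\bibitem{L22} X.-T. L\"u et al., On the $2$-abelian complexity of generalized Cantor sequences, \emph{Theoret. Comput. Sci.} (2022).

\bibitem{PRRV} A. Parreau, M. Rigo, E. Rowland and \'E. Vandomme, A new approach to the $2$-regularity of the $\ell$-abelian complexity of $2$-automatic sequences, \emph{Electron. J. Combin.} 22 (2015), no. 1; arXiv:1405.3532.

\bibitem{RS} N. Rampersad and J. Shallit, Rudin--Shapiro sums via automata theory and logic, arXiv:2302.00405 (2023).

\bibitem{Sh} J. Shallit, Abelian complexity and synchronization, arXiv:2011.00453 (2020).

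\end{thebibliography}
\end{document}
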